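\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The Graph of the BME Polytope is Almost Complete]{The Graph of the Balanced Minimum Evolution Polytope is Almost Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balanced minimum evolution (BME) is a standard criterion for reconstructing a phylogenetic tree from pairwise distances.
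It amounts to linear optimization over the BME polytope, whose vertices are the binary trees with $n$ leaves.
In 2008, Eickmeyer, Huggins, Pachter and Yoshida computed the graph of this polytope for $n\leq 7$ and posed the problem of characterizing its non-edges in general.
We solve this problem asymptotically.
The proportion of pairs of trees that are not adjacent is $(1+o(1))/(256n^2)$, and all but a vanishing fraction of these pairs arise from a single configuration on four leaves.
We also determine the diameter of the polytope, which is $2$ for every $n\geq 7$, and we show that every tree bisection and reconnection move is an edge.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}
Distance-based methods are among the few tools for phylogenetic reconstruction that scale to very large sets of taxa.
Given estimated distances $f_{ij}$ between $n$ taxa, the \emph{balanced minimum evolution} (BME) criterion \cite{DG02, Pau00} asks for a binary tree $T$ that minimizes
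\[
\sum_{i<j} f_{ij}\,2^{1-d_T(i,j)},
\]
where $d_T(i,j)$ is the number of edges between the leaves $i$ and $j$.
The criterion is statistically consistent \cite{DG04}, but optimizing it is NP-hard \cite{FJ12}.
In practice it is optimized greedily, either by neighbor-joining \cite{GS06} or by local rearrangements of a candidate tree, as in FastME \cite{DG02}.

The objective is linear in the vector $(2^{1-d_T(i,j)})_{i<j}$.
This led Eickmeyer, Huggins, Pachter and Yoshida \cite{EHPY08} to introduce the convex hull $\PP_n$ of these vectors, the \emph{BME polytope}.
Two trees are adjacent on $\PP_n$ exactly when they are the only two optimal trees for some input.
A computation in \cite{EHPY08} shows that the graph of $\PP_n$ is complete for $n\leq 6$, and that it has a single type of non-edge for $n=7$.
The authors posed the problem of characterizing the non-edges in general, and they asked whether adjacency is governed by an operation resembling pruning and regrafting \cite[Section~2 and Question~5.1]{EHPY08}.

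Motivated by this problem, Haws, Hodge and Yoshida \cite{HHY11} proved that every subtree prune and regraft (SPR) move is an edge of $\PP_n$, and they described faces that are copies of smaller BME polytopes.
Their theorem supplies $2(n-3)(2n-7)$ neighbors of each tree \cite{AS01}.
It also bounds the diameter of $\PP_n$ by that of the SPR graph, which is $n-\Theta(\sqrt n)$ \cite{DGH11}.
Later work has concentrated on facets \cite{CPW20, CPB26, FKS16, FKS17}, and we know of no further progress on the graph for general $n$.

We show that the SPR moves are a negligible part of this graph.
In Section~\ref{sec: edges} we first study trees with a common clade.
This explains the non-edges of $\PP_7$, extends them to the family of \emph{exchange pairs}, and shows that tree bisection and reconnection moves are edges (see Corollary~\ref{cor: tbr}).
We then find faces of $\PP_n$ that are pyramids with a caterpillar as apex, and we deduce that $\PP_n$ has diameter $2$ for all $n\geq 7$ (see Corollary~\ref{cor: diameter}).
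Finally, we characterize adjacency for \emph{transversal} pairs of trees, those in which few leaves are close together in both trees (see Theorem~\ref{thm: transversal}).

In Section~\ref{sec: counting} we prove that pairs which are not transversal are much rarer than exchange pairs.
It follows that the non-edges of $\PP_n$ have density $(1+o(1))/(256n^2)$, and that almost all of them are exchange pairs (see Theorem~\ref{thm: main}).
This answers the problem of \cite{EHPY08} asymptotically.
We do not obtain a criterion that is valid for every pair of trees, and Section~\ref{sec: discussion} describes what remains.
The two longer proofs are deferred to Appendix~\ref{sec: proofs}.

\section{Preliminaries}
\label{sec: prel}
We refer to \cite{Zie95} for polytopes and to \cite{SS03} for phylogenetic trees.
Logarithms are binary.

A \emph{tree} is an unrooted tree whose internal vertices have degree three and whose leaves are labeled bijectively by $[n]=\{1,\dots,n\}$.
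The set $\TT_n$ of trees has $(2n-5)!!$ elements.
Deleting an edge of $T$ leaves two components, which we root at the ends of that edge.
Their leaf sets are called \emph{clades} of $T$, and $T[A]$ denotes the rooted component with leaf set $A$.
A tree is determined by its clades, and all trees in $\TT_n$ have the same number of clades.
A \emph{cherry} is a clade with two elements.
A \emph{caterpillar} is a tree whose internal vertices form a path.

For $T\in\TT_n$ put $x^T_{ij}=2^{1-d_T(i,j)}$, and define
\[
\PP_n=\conv\left(x^T\in\RR^{\binom n2}\colon T\in\TT_n\right).
\]
For disjoint $A,B\subseteq[n]$ we write $x^T(A,B)=\sum_{i\in A,\,j\in B}x^T_{ij}$.
The \emph{weight} of a leaf $i$ in a clade $A$ is $q_i=2^{-t}$, where $t$ is the depth of $i$ in $T[A]$.
The weights in a clade sum to $1$.
Hence, if $A$ and $B$ are disjoint clades whose roots are at distance $t$, then
\begin{equation}
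\label{eq: product}
x^T(A,B)=2^{1-t}\qquad\text{and}\qquad x^T_{ij}=q_iq_j\,x^T(A,B)\quad\text{for } i\in A,\ j\in B.
\end{equation}
In particular, $\sum_{j\neq i}x^T_{ij}=1$ for every leaf $i$.

A \emph{functional} is a vector $f\in\RR^{\binom n2}$, which we also write as the linear form $\sum_{i<j}f_{ij}x_{ij}$.
We let $f(T)$ be its value at $x^T$, and we put $\|f\|=\max|f_{ij}|$.
The coordinates of $x^T$ sum to $n/2$, so $|f(T)|\leq n\|f\|/2$.
The \emph{shift} $s_i=\sum_{j\neq i}x_{ij}$ takes the value $1$ on every tree.
For a nonempty proper subset $A\subset[n]$ we let $\sigma_A=x(A,[n]\setminus A)$.

The next two lemmas are known inequalities, each supplemented with a lower bound on its slack.
The first is the split inequality \cite{FKS17}.
Its proof uses the description of $x^T$ by cyclic orders due to Semple and Steel \cite{SS04}.

\begin{lemma}
\label{lem: split}
If $A$ is a clade of $U\in\TT_n$, then $\sigma_A(U)=1$. Otherwise $\sigma_A(U)\geq 3/2$.
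\end{lemma}

\begin{proof}
The first claim is \eqref{eq: product}.
For the second, choose a cyclic order of the three edges at each internal vertex of $U$, uniformly and independently.
This embeds $U$ in the plane and orders the leaves cyclically.
The leaf $j$ immediately follows $i$ precisely when each of the $d_U(i,j)-1$ internal vertices between them has a prescribed order, which has probability $x^U_{ij}$.
Thus $\sigma_A(U)$ is the expected number of maximal arcs of the cyclic order that are contained in $A$.
There is always at least one such arc.

If $A$ is not a clade, then the subtrees spanned by $A$ and by its complement share an internal vertex.
Each uses at least two of the three edges there, so they share an edge $e$.
Pick $i\in A$ and $j\notin A$ on one side of $e$, and $k\in A$ and $l\notin A$ on the other.
Reversing the order at the vertex where the paths from $e$ to $i$ and $j$ diverge transposes $i$ and $j$ in the cyclic order of these four leaves.
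So with probability $1/2$ they alternate between $A$ and its complement, and then there are at least two arcs.
\end{proof}

The second is the intersecting-cherry inequality of Forcey, Keefe and Sands \cite{FKS16}.

\begin{lemma}
\label{lem: cherries}
Let $a,b,c$ be distinct leaves of $U\in\TT_n$.
Then $x^U_{ab}+x^U_{ac}-x^U_{bc}$ equals $1/2$ if $\{a,b\}$ or $\{a,c\}$ is a cherry, and it is at most $3/8$ otherwise.
\end{lemma}

\begin{proof}
Let $l_a,l_b,l_c\geq 1$ be the distances from the three leaves to their median, and put $\alpha=2^{1-l_a}$, $\beta=2^{1-l_b}$ and $\gamma=2^{1-l_c}$.
The expression equals $(\alpha\beta+\alpha\gamma-\beta\gamma)/2$.
If $\alpha=1$, this is $(1-(1-\beta)(1-\gamma))/2$, which is $1/2$ when $\beta=1$ or $\gamma=1$, and at most $3/8$ otherwise.
If $\alpha\leq 1/2$, then neither pair is a cherry, and the expression is at most $(\beta(1-\gamma)+\gamma(1-\beta))/4\leq 1/4$.
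\end{proof}

We say that a functional $f$ \emph{selects} $T$ if $f(U)\geq f(T)+1/2$ for all $U\neq T$.
Adding multiples of shifts does not affect this property.
Let $\delta_T$ be the functional with coefficients $d_T(i,j)$.
It is the sum of the $\sigma_A$, with one clade $A$ for each edge of $T$, so Lemma~\ref{lem: split} shows that $\delta_T$ selects $T$.
This is the consistency of BME \cite{DG04}.
It implies that the points $x^T$ are distinct vertices of $\PP_n$.
We call two trees \emph{adjacent} if their vertices span an edge of $\PP_n$.

A \emph{tree bisection and reconnection} (TBR) move deletes an edge of a tree and suppresses the vertices of degree two.
It then joins the two components by a new edge, each end of which subdivides an edge of a component, or is that component if it is a single leaf.
It is an SPR move if at least one end of the new edge is in its old position.

\begin{theorem}
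\label{thm: spr}
\cite{HHY11}
Two distinct trees that differ by an SPR move are adjacent.
\end{theorem}

\section{Edges of the BME Polytope}
\label{sec: edges}
We treat three kinds of pairs in turn: trees with a common clade, pairs in which one tree is a caterpillar, and trees that have almost nothing in common.

Let $A$ be a clade of $T$ with complement $B$, where $|A|,|B|\geq 2$.
We write $T_A$ for the tree obtained by collapsing $T[B]$ to a single leaf, and we define $T_B$ in the same way.
Let $u(T)\in\RR^A$ and $v(T)\in\RR^B$ be the vectors of weights in the two clades.
These vectors are all that one side of the tree sees of the other.

\begin{proposition}
\label{prop: common clade}
Let $T\neq T'$ be trees with a common clade $A$ as above.
\begin{enumerate}
\item Suppose that $T_A\neq T'_A$ and $T_B\neq T'_B$, and that $u(T)=u(T')$ or $v(T)=v(T')$. Then $T$ and $T'$ are not adjacent.
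\item Suppose that the hypothesis of \textup{(1)} fails, that $T_A$ and $T_A'$ are equal or adjacent, and that $T_B$ and $T_B'$ are equal or adjacent. Then $T$ and $T'$ are adjacent.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: split}, the trees $U$ with clade $A$ are the vertices of a face $F$.
They correspond bijectively to the pairs $(U_A,U_B)$.
The vector $x^U$ agrees with $x^{U_A}$ on pairs inside $A$ and with $x^{U_B}$ on pairs inside $B$.
By \eqref{eq: product}, it equals $u(U)\otimes v(U)$ on $A\times B$.
The coordinates of $x^{U_A}$ that involve the collapsed leaf are $u(U)_i=\sum_{j\in B}x^U_{ij}$, and likewise for $x^{U_B}$.
So $x^U\mapsto(x^{U_A},x^{U_B})$ extends to a linear map from $F$ onto $\PP_{|A|+1}\times\PP_{|B|+1}$.

Let $R$ and $R'$ be the trees corresponding to $(T_A,T'_B)$ and $(T'_A,T_B)$.
The vector $x^T+x^{T'}-x^R-x^{R'}$ vanishes on pairs inside $A$ and inside $B$, and on $A\times B$ it equals
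\begin{equation}
\label{eq: defect}
\bigl(u(T)-u(T')\bigr)\otimes\bigl(v(T)-v(T')\bigr).
\end{equation}
In case (1) the four trees are distinct and \eqref{eq: defect} is zero, so $x^T$ and $x^{T'}$ span a diagonal of a parallelogram.

In case (2), the preimage of $\conv(x^{T_A},x^{T'_A})\times\conv(x^{T_B},x^{T'_B})$ is a face of $F$ with vertex set $\{x^T,x^{T'},x^R,x^{R'}\}$.
If $T_A=T'_A$ or $T_B=T'_B$, this face has two vertices and we are done.
Otherwise the images of the four vertices form a parallelogram.
Its only affine dependency does not lift, because \eqref{eq: defect} is nonzero.
Hence the face is a tetrahedron.
\end{proof}

Part (2) extends Theorem~\ref{thm: spr} to the largest of the classical families of tree moves.

\begin{corollary}
\label{cor: tbr}
Two distinct trees that differ by a TBR move are adjacent.
\end{corollary}

\begin{proof}
Let $A$ and $B$ be the leaf sets of the two components.
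By Theorem~\ref{thm: spr} we may assume that both ends of the edge are moved.
Then $T_A$ and $T'_A$ arise from one tree on $A$ by attaching a leaf to distinct edges $e$ and $e'$.
They differ by an SPR move, so they are adjacent.
A leaf on the side of $e$ that does not contain $e'$ is strictly deeper in $T'[A]$ than in $T[A]$, so $u(T)\neq u(T')$.
The same holds for $B$, and Proposition~\ref{prop: common clade}(2) applies.
\end{proof}

Part (1) produces non-edges whenever a clade can be rearranged without changing the depths of its leaves.
The smallest such clade has four leaves.

\begin{definition}[Exchange pair]
\label{def: exchange}
A clade with four elements is \emph{balanced} if it is the union of two cherries.
Two trees form an \emph{exchange pair} if there is a set $Q$ such that
\begin{enumerate}
\item $Q$ is a balanced clade of both trees;
\item the two trees divide $Q$ into cherries in different ways;
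\item the trees obtained by collapsing $Q$ to a leaf are different.
\end{enumerate}
\end{definition}

All weights in a balanced clade equal $1/4$.
So by Proposition~\ref{prop: common clade}(1), the trees of an exchange pair are not adjacent.

\begin{example}
\label{ex: small}
For $n=7$ there are $\binom74\cdot 3\cdot 6=630$ exchange pairs.
The polytope $\PP_7$ has $945$ vertices and $445410=\binom{945}{2}-630$ edges \cite[Table~1]{EHPY08}, so these are all of its non-edges.
For larger $n$ there are others.
Let $T\in\TT_9$ consist of the rooted trees $((1,2),3)$, $((4,5),6)$ and $((7,8),9)$ attached to a common vertex, and let $T'$ be obtained by transposing $3$ with $6$ and $8$ with $9$.
Neither tree has a balanced clade, but Proposition~\ref{prop: common clade}(1) with $A=\{1,\dots,6\}$ shows that they are not adjacent.
\end{example}

We next leave the setting of common clades.
If $\{a,b\}$ is a cherry, then $x_{ak}=x_{bk}$ for all other leaves $k$.
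The caterpillars in which $a$ and $b$ are farthest apart violate these equations in an extremal way, and this gives edges between very different trees.

\begin{theorem}
\label{thm: pyramid}
Let $n\geq 6$, and let $C\in\TT_n$ be a caterpillar with $d_C(a,b)=n-1$.
Then $C$ and the trees with cherry $\{a,b\}$ are the vertices of a face of $\PP_n$, and this face is a pyramid with apex $x^C$.
In particular, $C$ is adjacent to every tree with cherry $\{a,b\}$.
\end{theorem}

Every tree has a cherry, so every vertex of $\PP_n$ has at least $(n-2)!$ neighbors.
A caterpillar has two leaves at each end, so it can also serve two cherries at once.

\begin{corollary}
\label{cor: diameter}
For every $n\geq 7$, the polytope $\PP_n$ has diameter $2$.
\end{corollary}

\begin{proof}
Let $\{a,b\}$ be a cherry of $T$ and $\{a',b'\}$ a cherry of $T'$.
If the two cherries meet, choose the names so that $a=a'$.
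Then $\{a,a'\}$ and $\{b,b'\}$ are disjoint sets with at most two elements each.
Take a caterpillar $C$ with the first set in one of its two cherries and the second set in the other.
Then $d_C(a,b)=d_C(a',b')=n-1$, so $C$ is adjacent to both $T$ and $T'$ by Theorem~\ref{thm: pyramid}.
The diameter is not $1$, since exchange pairs exist for all $n\geq 7$.
\end{proof}

For comparison, the asymmetric traveling salesman polytope has diameter at most $2$ by a theorem of Padberg and Rao \cite{PR74}, and Rispoli and Cosares \cite{RC98} proved the bound $4$ in the symmetric case.

The edges found so far still make up a vanishing fraction of all pairs.
To reach a typical pair, we measure how much local structure two trees share.
From now on we put $\rho=\lceil(\log n)^2\rceil$.

\begin{definition}[Transversal pair]
\label{def: transversal}
The \emph{overlap graph} $O(T,T')$ has vertex set $[n]$, and $i$ and $j$ are joined if $d_T(i,j)\leq 12\rho$ and $d_{T'}(i,j)\leq 12\rho$.
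The pair $\{T,T'\}$ is \emph{transversal} if
\begin{enumerate}
\item every component of $O(T,T')$ has at most four vertices;
\item at most one component has exactly four vertices;
\item some component has exactly one vertex.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm: transversal}
For all sufficiently large $n$, the trees of a transversal pair in $\TT_n$ are adjacent if and only if they do not form an exchange pair.
\end{theorem}

The proof constructs an input for which $T$ and $T'$ are the only optimal trees.
Pairs of leaves that are close in $T$ get coefficients from a functional selecting $T$, pairs that are close in $T'$ get coefficients from a functional selecting $T'$, and all other pairs get a large penalty.
Since $x_{ij}$ decays exponentially with distance, the penalty hardly affects $T$ and $T'$.
Any other tree either pays the penalty or, by transversality, follows just one of the two trees throughout.
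The two functionals must agree on the overlap graph, and a common balanced clade is the only obstacle to arranging this.

\section{Counting Non-Edges}
\label{sec: counting}
Throughout this section $T$ and $T'$ are independent and uniformly distributed in $\TT_n$.
We first show that the hypothesis of Theorem~\ref{thm: transversal} fails with probability much smaller than $n^{-2}$.

\begin{lemma}
\label{lem: span}
Fix $k\geq 3$, and let $Y\subset[n]$ have $k<n$ elements.
For $\Lambda\geq 1$, the probability that $Y$ spans a subtree of $T$ with at most $\Lambda$ edges is $O(\Lambda^{2k-2}n^{1-k})$.
\end{lemma}

\begin{proof}
Such a tree is specified by a binary tree on $Y$, by the lengths of the $2k-3$ paths that replace its edges, and by an ordered list of rooted binary trees to be attached at the $L$ subdividing vertices.
Here $1\leq L\leq\Lambda$, and the leaf sets of the rooted trees partition the remaining $m=n-k$ leaves.
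There are $O(\Lambda^{2k-3})$ choices for the first two items.

The exponential generating function of rooted binary trees satisfies $G=z+G^2/2$.
By Lagrange inversion, the number of lists is
\[
m!\,[z^m]G^L=L\cdot\frac{(2m-L-1)!}{(m-L)!\,2^{m-L}}.
\]
Replacing $L$ by $L+1$ multiplies the fraction by $2(m-L)/(2m-L-1)\leq 1$.
So the number of lists is at most $L\,(2m-3)!!$.
Finally, $(2m-3)!!/(2n-5)!!=O(n^{1-k})$.
\end{proof}

\begin{proposition}
\label{prop: mostly transversal}
For every $\varepsilon>0$, the probability that $\{T,T'\}$ is not transversal is $O(n^{-3+\varepsilon})$.
\end{proposition}

\begin{proof}
We may assume that $\varepsilon<1$.
Put $\Delta=n^{\varepsilon/8}$.
Let $N(T)$ be the graph on $[n]$ that joins leaves at distance at most $12\rho$ in $T$, so that $O(T,T')=N(T)\cap N(T')$.
Call $T$ \emph{thin} if $N(T)$ has maximum degree at most $\Delta$.

Fix $k>32/\varepsilon$.
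If $T$ is not thin, then at least $\binom{\lfloor\Delta\rfloor}{k}$ sets of $k$ leaves span subtrees with at most $12k\rho$ edges.
By Lemma~\ref{lem: span}, the expected number of such sets is at most $n^{1+o(1)}$.
By Markov's inequality, $T$ is therefore thin with probability $1-O(n^{-3})$.

Relabeling $T'$ by an independent uniform permutation does not change its distribution.
So it suffices to fix two thin trees and to relabel the second at random.
Let $\Phi$ be a fixed forest with $e$ edges and $c$ components.
A graph on $[n]$ with maximum degree at most $\Delta$ admits at most $n^c\Delta^e$ embeddings of $\Phi$.
Hence the expected number of embeddings of $\Phi$ into $O(T,T')$ is at most
\[
\frac{(n^c\Delta^e)^2}{n(n-1)\cdots(n-c-e+1)}=O(n^{c-e}\Delta^{2e}).
\]

If condition (1) of Definition~\ref{def: transversal} fails, then $O(T,T')$ contains a tree with five vertices.
This has probability $O(n^{-3}\Delta^8)$.
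If (2) fails, then it contains two disjoint trees with four vertices each, which has probability $O(n^{-4}\Delta^{12})$.
If (1) holds and (3) fails, then it has at least $n/4$ components, each containing an edge, and so it contains $\Omega(n^3)$ matchings with three edges.
The expected number of such matchings is $O(\Delta^6)$, so this has probability $O(n^{-3}\Delta^6)$.
All three bounds are $O(n^{-3+\varepsilon})$.
\end{proof}

\begin{proposition}
\label{prop: count exchange}
The probability that $\{T,T'\}$ is an exchange pair is $1/(256n^2)+O(n^{-3})$.
\end{proposition}

\begin{proof}
Let $X$ be the number of sets $Q$ that satisfy (1) and (2) of Definition~\ref{def: exchange}.
There are $(2n-11)!!$ trees in which a given $Q$ is a balanced clade with given cherries.
Therefore
\[
\EE X=\binom n4\frac{3\cdot 2}{\bigl((2n-5)(2n-7)(2n-9)\bigr)^2}=\frac1{256n^2}+O(n^{-3}).
\]
For $n\geq 8$, distinct balanced clades of a tree are disjoint.
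Two given disjoint sets are both balanced clades of $T$ with probability $O(n^{-6})$.
Hence $\EE[X(X-1)]=O(n^8\cdot n^{-12})$, and $X\geq 1$ with probability $\EE X+O(n^{-4})$.

If $X\geq 1$ but $\{T,T'\}$ is not an exchange pair, then $T'$ is obtained from $T$ by changing the cherries in one balanced clade.
This has probability $O(n)/(2n-5)!!$, which is negligible.
\end{proof}

Combining these estimates with Theorem~\ref{thm: transversal} gives our main result.

\begin{theorem}
\label{thm: main}
Let $\varepsilon>0$.
\begin{enumerate}
\item Among all pairs of distinct vertices of $\PP_n$, the proportion that are not adjacent is
\[
\frac{1}{256\,n^2}+O(n^{-3+\varepsilon}).
\]
\item Among the non-adjacent pairs, the proportion that are not exchange pairs is $O(n^{-1+\varepsilon})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every exchange pair is non-adjacent.
By Theorem~\ref{thm: transversal}, for large $n$ no other non-adjacent pair is transversal.
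Now apply Propositions~\ref{prop: mostly transversal} and~\ref{prop: count exchange}.
The event $T=T'$ has probability $1/(2n-5)!!$ and does not affect the estimates.
\end{proof}

\section{Discussion}
\label{sec: discussion}
We have seen that the graph of $\PP_n$ has diameter $2$ and density tending to $1$, and that the non-edge found by computer for $n=7$ accounts for almost all non-edges for large $n$.
Both transversality and Definition~\ref{def: exchange} can be checked in polynomial time.
For large $n$ this gives an efficient adjacency test that is never wrong, and that returns no answer only on an $O(n^{-3+\varepsilon})$ fraction of the pairs.

The question in \cite{EHPY08} was raised with a pivoting rule in mind.
On the positive side, Corollary~\ref{cor: tbr} shows that hill-climbing with TBR moves is an edge-walk on $\PP_n$.
On the other hand, Theorem~\ref{thm: main} shows that a typical tree is adjacent to almost all other trees.
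So no local operation generates more than a vanishing share of the edges, and it is the non-edges that admit a local description.

An exact characterization remains open.
Every non-edge known to us comes from Proposition~\ref{prop: common clade}(1).
We do not know whether two trees are always adjacent when their only common clades are the single leaves and their complements.
Nor do we know the worst-case complexity of deciding adjacency, which is coNP-complete for the traveling salesman polytope \cite{Pap78}.
Theorem~\ref{thm: transversal} says nothing about two trees of logarithmic diameter, since their overlap graph is complete for large $n$.
It would be of interest to know whether every tree, and not only a typical one, is adjacent to almost all others.

\begin{thebibliography}{99}

\bibitem{AS01}
B.~L. Allen and M.~Steel, \emph{Subtree transfer operations and their induced metrics on evolutionary trees}, Ann. Comb. 5 (2001), 1--15.

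\bibitem{CPW20}
D.~Catanzaro, R.~Pesenti, and L.~Wolsey, \emph{On the balanced minimum evolution polytope}, Discrete Optim. 36 (2020), 100570.

\bibitem{CPB26}
L.~Chindelevitch, M.~Penn, and S.~Bhatt, \emph{A compact weight-space integer programming formulation for balanced minimum evolution}, arXiv:2610.23947 (2026).

\bibitem{DG02}
R.~Desper and O.~Gascuel, \emph{Fast and accurate phylogeny reconstruction algorithms based on the minimum-evolution principle}, J. Comput. Biol. 9 (2002), 687--705.

\bibitem{DG04}
R.~Desper and O.~Gascuel, \emph{Theoretical foundation of the balanced minimum evolution method of phylogenetic inference and its relationship to weighted least-squares tree fitting}, Mol. Biol. Evol. 21 (2004), 587--598.

\bibitem{DGH11}
Y.~Ding, S.~Gr\"unewald, and P.~J. Humphries, \emph{On agreement forests}, J. Combin. Theory Ser. A 118 (2011), 2059--2065.

\bibitem{EHPY08}
K.~Eickmeyer, P.~Huggins, L.~Pachter, and R.~Yoshida, \emph{On the optimality of the neighbor-joining algorithm}, Algorithms Mol. Biol. 3 (2008), article 5. Numbering follows arXiv:0710.5142.

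\bibitem{FJ12}
S.~Fiorini and G.~Joret, \emph{Approximating the balanced minimum evolution problem}, Oper. Res. Lett. 40 (2012), 31--35.

\bibitem{FKS16}
S.~Forcey, L.~Keefe, and W.~Sands, \emph{Facets of the balanced minimal evolution polytope}, J. Math. Biol. 73 (2016), 447--468.

\bibitem{FKS17}
S.~Forcey, L.~Keefe, and W.~Sands, \emph{Split-facets for balanced minimal evolution polytopes and the permutoassociahedron}, Bull. Math. Biol. 79 (2017), 975--994.

\bibitem{GS06}
O.~Gascuel and M.~Steel, \emph{Neighbor-joining revealed}, Mol. Biol. Evol. 23 (2006), 1997--2000.

\bibitem{HHY11}
D.~C. Haws, T.~L. Hodge, and R.~Yoshida, \emph{Optimality of the neighbor joining algorithm and faces of the balanced minimum evolution polytope}, Bull. Math. Biol. 73 (2011), 2627--2648.

\bibitem{PR74}
M.~W. Padberg and M.~R. Rao, \emph{The travelling salesman problem and a class of polyhedra of diameter two}, Math. Program. 7 (1974), 32--45.

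\bibitem{Pap78}
C.~H. Papadimitriou, \emph{The adjacency relation on the traveling salesman polytope is NP-complete}, Math. Program. 14 (1978), 312--324.

\bibitem{Pau00}
Y.~Pauplin, \emph{Direct calculation of a tree length using a distance matrix}, J. Mol. Evol. 51 (2000), 41--47.

\bibitem{RC98}
F.~J. Rispoli and S.~Cosares, \emph{A bound of 4 for the diameter of the symmetric traveling salesman polytope}, SIAM J. Discrete Math. 11 (1998), 373--380.

\bibitem{SS03}
C.~Semple and M.~Steel, \emph{Phylogenetics}, Oxford University Press, 2003.

\bibitem{SS04}
C.~Semple and M.~Steel, \emph{Cyclic permutations and evolutionary trees}, Adv. in Appl. Math. 32 (2004), 669--680.

\bibitem{Zie95}
G.~M. Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}

\appendix

\section{Proofs of Theorems in Section~\ref{sec: edges}}
\label{sec: proofs}

\subsection*{Proof of Theorem~\ref{thm: pyramid}}
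Put $m=n-2\geq 4$.
Name the leaves other than $a$ and $b$ by $1,\dots,m$, in the order in which they are attached along the path from $a$ to $b$ in $C$.
For $1\leq t\leq m-1$ consider the functional
\[
y_t=\sum_{k=1}^t(x_{ak}-x_{bk}).
\]
Let $U$ be any tree, and let $H_1,\dots,H_h$ be the clades attached along its path from $a$ to $b$, in order.
Then $1\leq h\leq m$ and $x^U_{ab}=2^{-h}$.
By \eqref{eq: product}, a leaf $k$ with weight $q_k$ in $H_s$ satisfies
\[
x^U_{ak}-x^U_{bk}=q_k\gamma_s,\qquad\text{where }\gamma_s=2^{-s}-2^{s-h-1}.
\]
The sequence $\gamma_1,\dots,\gamma_h$ is strictly decreasing, and $\gamma_{h+1-s}=-\gamma_s$.
Its partial sums are
\[
\Gamma(j,h)=\sum_{s=1}^j\gamma_s=(1-2^{-j})(1-2^{j-h}).
\]
In particular, $y_t(C)=\Gamma(t,m)=\Gamma(m-t,m)$.
We claim that
\begin{equation}
\label{eq: pyramid}
y_t(U)\leq\frac{\Gamma(t,m)}{1/2-2^{-m}}\left(\frac12-x^U_{ab}\right)\qquad\text{for }1\leq t\leq m-1,
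\end{equation}
and that equality holds for all $t$ exactly when $h=1$ or $U=C$.

If $h=1$, that is, if $\{a,b\}$ is a cherry, then both sides vanish.
If $U=C$, then equality is clear.
So let $h\geq 2$, and let $p_s\in[0,1]$ be the total weight in $H_s$ of the leaves in $H_s\cap\{1,\dots,t\}$.
As the $\gamma_s$ sum to zero,
\[
y_t(U)=\sum_{s=1}^h\gamma_sp_s=\sum_{s=1}^h\gamma_{h+1-s}(1-p_s).
\]
At most $t$ of the numbers $p_s$ are nonzero, and at most $m-t$ of the numbers $1-p_s$ are nonzero.
The positive $\gamma_s$ are those with $s\leq\lfloor h/2\rfloor$.
Put $\tau=\min(t,m-t)$ and $j=\min(\tau,\lfloor h/2\rfloor)$.
We obtain
\begin{equation}
\label{eq: chain}
\frac{y_t(U)}{1/2-2^{-h}}\leq\frac{\Gamma(j,h)}{1/2-2^{-h}}\leq\frac{\Gamma(j,m)}{1/2-2^{-m}}\leq\frac{\Gamma(\tau,m)}{1/2-2^{-m}}.
\end{equation}
The second inequality holds because $(1-2^{j-h})/(1-2^{1-h})$ is nondecreasing in $h$, and it is strict if $j\geq 2$ and $h<m$.
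The third holds because $j\leq\tau\leq m/2$, and it is strict if $j<\tau$.
This proves \eqref{eq: pyramid}.

Suppose that equality holds for all $t$.
For $t=2$ we have $\tau=2$, so \eqref{eq: chain} forces $j=2$ and $h=m$.
Thus every $H_s$ is a single leaf, and $y_t(U)$ is the sum of the $\gamma_s$ over the positions of the leaves $1,\dots,t$.
This sum equals $\Gamma(t,m)$ only if these leaves occupy the first $t$ positions.
As this holds for every $t$, we get $U=C$, and the claim follows.

The inequalities \eqref{eq: pyramid} are linear in $x^U$, so the trees that satisfy all of them with equality are the vertices of a face.
All of these vertices lie on the hyperplane $x_{ab}=1/2$, except for $x^C$.
Hence the face is a pyramid with apex $x^C$, and the apex of a pyramid is adjacent to all of its other vertices.
\hfill\qed

\medskip
The proof of Theorem~\ref{thm: transversal} needs three lemmas.
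The first is a quantitative form of the standard way of combining two objectives, which was applied to $\PP_n$ in \cite{HHY11}.

\begin{lemma}
\label{lem: combine}
Let $T\in\SSS\subseteq\TT_n$.
Suppose that $\varphi(U)=\varphi(T)$ for $U\in\SSS$, that $\varphi(U)\geq\varphi(T)+1/8$ for $U\notin\SSS$, and that $f(U)\geq f(T)+1/2$ for $U\in\SSS\setminus\{T\}$.
Then $f+M\varphi$ selects $T$ for $M=8(n\|f\|+1)$.
\end{lemma}

\begin{proof}
For $U\in\SSS$ the term $M\varphi$ is constant.
For $U\notin\SSS$ we use $f(U)\geq f(T)-n\|f\|$.
\end{proof}

\begin{lemma}
\label{lem: five}
Let $n\geq 5$.
Every internal vertex of a tree in $\TT_n$ is within distance $3+\log n$ of at least five leaves.
\end{lemma}

\begin{proof}
Take a connected set of three internal vertices that contains the given one.
Five edges leave this set, and their far ends are within distance $3$ of the given vertex.
These ends are the roots of five disjoint clades.
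The weights in a clade sum to $1$, so each of them has a leaf of depth at most $\log n$.
\end{proof}

The third lemma is where exchange pairs enter.

\begin{lemma}
\label{lem: quartet}
Let $T,T'\in\TT_n$ with $n\geq 5$, and let $Q$ be a set of four leaves.
Suppose that $Q$ does not satisfy both \textup{(1)} and \textup{(2)} of Definition~\ref{def: exchange}.
Then there are functionals $f$ selecting $T$ and $g$ selecting $T'$ such that $\|f\|,\|g\|=O(n^3)$ and $f_{ij}=g_{ij}$ for all distinct $i,j\in Q$.
\end{lemma}

\begin{proof}
Write $Q=\{a,b,c,d\}$, and for a functional $f$ define
\[
\pi(f)=(f_{ab}+f_{cd},\ f_{ac}+f_{bd},\ f_{ad}+f_{bc})\in\RR^3/\RR(1,1,1).
\]
Let $e_1,e_2,e_3$ be the classes of the unit vectors.

It suffices to find $f$ and $g$ as in the statement with $\pi(f)=\pi(g)$ in place of the last condition.
Indeed, let $r=f-g$.
There are unique $t_a,t_b,t_c$ with $r_{ij}=t_i+t_j$ on the three pairs in $\{a,b,c\}$.
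Put $t_d=r_{ad}-t_a$.
Then $\pi(r)=0$ gives $r_{bd}=t_b+t_d$ and $r_{cd}=t_c+t_d$.
So we may replace $g$ by $g+\sum_{i\in Q}t_is_i$, and all $t_i$ are $O(\|r\|)$.

In any tree, exactly one division of $Q$ into two pairs has the property that the paths joining the pairs are disjoint.
We call these the \emph{pairs of $Q$} in that tree.
If they are $\{a,b\}$ and $\{c,d\}$ in $T$, and the two paths are at distance $L$, then $1\leq L\leq n$ and $\pi(\delta_T)=-2Le_1$.
We define $L'$ for $T'$ in the same way.

\smallskip
{\bf Case I, some pair of $Q$ in one of the trees is not a cherry of that tree:}
By symmetry, assume that $\{a,b\}$ is a pair of $Q$ in $T$ but not a cherry of $T$.
At the median of $a,b,c$ are attached a clade that meets $Q$ only in $a$ and a clade that meets $Q$ only in $b$.
They are not both single leaves, so we may assume that the first, $A$, has at least two elements.
Let $q_a\leq 1/2$ be the weight of $a$ in $A$.
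For $k\in\{b,c,d\}$ put
\[
h_k=x_{ak}-\frac{q_a}{1-q_a}\sum_{i\in A\setminus\{a\}}x_{ik}.
\]
Let $\SSS$ be the set of trees $U$ that have $A$ as a clade with $U[A]=T[A]$.
By \eqref{eq: product}, each $h_k$ vanishes on $\SSS$.
Moreover, $\pi(h_b)=e_1$, $\pi(h_c)=e_2$ and $\pi(h_d)=e_3$.
So there is a linear combination $h$ of these three functionals with $\|h\|=O(n)$ and $\pi(\delta_T+h)=\pi(\delta_{T'})$.

Let $\varphi$ be the sum of $\sigma_{A'}$ over the clades $A'\subseteq A$ of $T$.
Each such $A'$ contains at most one element of $Q$, so $\pi(\varphi)=0$.
Also $\|\varphi\|=O(n)$.
By Lemma~\ref{lem: split}, we may apply Lemma~\ref{lem: combine} to $\SSS$, $\varphi$ and $\delta_T+h$.
It gives $M=O(n^2)$ such that $f=\delta_T+h+M\varphi$ selects $T$.
Take $g=\delta_{T'}$.

\smallskip
{\bf Case II, both trees have the cherries $\{a,b\}$ and $\{c,d\}$:}
Take $f=L'\delta_T$ and $g=L\delta_{T'}$.
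Then $\pi(f)=\pi(g)=-2LL'e_1$.

\smallskip
{\bf Case III, $T$ has the cherries $\{a,b\}$ and $\{c,d\}$, and $T'$ has the cherries $\{a,c\}$ and $\{b,d\}$:}
Up to renaming, this is the only remaining case.
By hypothesis, $Q$ is not a clade of both trees, so assume that it is not a clade of $T$.
Let $H_1,\dots,H_m$ be the clades attached along the path of $T$ from the root of $\{a,b\}$ to the root of $\{c,d\}$, in order.
Then $m\geq 2$.

Say that a tree is \emph{of the first kind} if it has the cherries $\{a,b\}$ and $\{c,d\}$, and \emph{of the second kind} if it has the cherries $\{a,c\}$ and $\{b,d\}$.
Put
\begin{align*}
\varphi_1={}&-(x_{ab}+x_{ac}-x_{bc})-(x_{ab}+x_{bd}-x_{ad})\\
&-(x_{ac}+x_{cd}-x_{ad})-(x_{bd}+x_{cd}-x_{bc}).
\end{align*}
A leaf lies in at most one cherry.
So by Lemma~\ref{lem: cherries}, $\varphi_1$ equals $-2$ on trees of either kind and is at least $-2+1/8$ on all other trees.
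Put $\varphi_2=\sum_{s=1}^m\sigma_{H_s}$, and let $\SSS$ be the set of trees of either kind in which every $H_s$ is a clade.
Then $\SSS$ and $\varphi_1+\varphi_2$ satisfy the first two hypotheses of Lemma~\ref{lem: combine}.

We separate the two kinds using
\[
\psi=x(\{c,d\},H_1)-x(\{a,b\},H_1).
\]
On a tree of the second kind, $x_{ak}=x_{ck}$ and $x_{bk}=x_{dk}$ for $k\notin Q$, so $\psi$ vanishes.
If $U\in\SSS$ is of the first kind, then collapsing $\{a,b\}$, $\{c,d\}$ and the $H_s$ gives a tree with $m+2$ leaves.
Distances between leaves in that tree lie between $2$ and $m+1$.
By \eqref{eq: product},
\[
\psi(U)\geq 2^{-m}-\frac12=\psi(T),\qquad\text{and}\qquad\psi(T)\leq-\frac14.
\]

Next, the functionals $x_{ab}+x_{cd}$ and $x_{ac}+x_{bd}-x_{ad}-x_{bc}$ are constant on trees of the first kind.
Their images $2e_1$ and $2(e_2-e_3)$ under $\pi$ span $\RR^3/\RR(1,1,1)$.
So there is a linear combination $h$ of them with $\|h\|=O(n)$ and $\pi(\delta_T+h)=\pi(\delta_{T'})$.
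Put
\[
f_1=\delta_T+h+M_1\psi,\qquad\text{where }M_1=4(n\|\delta_T+h\|+1)=O(n^2).
\]
Let $U\in\SSS\setminus\{T\}$.
If $U$ is of the first kind, then $f_1(U)\geq f_1(T)+1/2$, since $\delta_T$ selects $T$, $h(U)=h(T)$ and $\psi(U)\geq\psi(T)$.
If $U$ is of the second kind, then $f_1(U)-f_1(T)\geq M_1/4-n\|\delta_T+h\|=1$.

Lemma~\ref{lem: combine} now gives $M_2=O(n^3)$ such that $f=f_1+M_2(\varphi_1+\varphi_2)$ selects $T$.
Since $T'$ minimizes $\varphi_1$, the functional $g=\delta_{T'}+M_2\varphi_1$ selects $T'$.
The coefficients of $\psi$ and $\varphi_2$ vanish on pairs inside $Q$, so $\pi(f)=\pi(g)$.
The $H_s$ are disjoint, so $\|\varphi_2\|\leq 2$, and therefore $\|f\|,\|g\|=O(n^3)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm: transversal}}
We already know that exchange pairs are not adjacent.
So let $\{T,T'\}$ be a transversal pair that is not an exchange pair, and write $O=O(T,T')$.
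We construct a functional $w$ that is minimized over $\TT_n$ exactly at $T$ and $T'$.
Throughout, $n$ is large, and we use that $2^\rho$ grows faster than every power of $n$.

By Lemma~\ref{lem: five}, some five leaves have pairwise distances at most $6+2\log n$ in $T$.
They do not form a clique in $O$, so $T\neq T'$.
For the same reason, $T'$ is not obtained from $T$ by changing the cherries in one balanced clade, since that changes distances by at most $2$.
As $\{T,T'\}$ is not an exchange pair, it follows that no set $Q$ satisfies both (1) and (2) of Definition~\ref{def: exchange}.

We first choose $f$ selecting $T$ and $g$ selecting $T'$ that agree on all edges of $O$ and satisfy $\|f\|,\|g\|=O(n^3)$.
If $O$ has a component $Q$ with four vertices, start with the functionals of Lemma~\ref{lem: quartet}.
Otherwise start with $\delta_T$ and $\delta_{T'}$.
On a component with two or three vertices, the equations $f_{ij}-g_{ij}=t_i+t_j$ have a solution with $t_i=O(n^3)$, and we add $\sum_it_is_i$ to $g$.
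This does not change the coefficients inside any other component.

Let $z$ be an isolated vertex of $O$.
For $|\theta|\leq n^5$ put $g^\theta=g+\theta s_z$.
Then $g^\theta$ selects $T'$ and agrees with $f$ on the edges of $O$, and $\|f\|,\|g^\theta\|\leq K$ for $K=2n^5$.
Let $N$ and $N'$ be the sets of pairs of leaves at distance at most $4\rho$ in $T$ and in $T'$, respectively.
Define
\[
w^\theta_{ij}=
\begin{cases}
f_{ij}&\text{if }\{i,j\}\in N,\\
g^\theta_{ij}&\text{if }\{i,j\}\in N',\\
2^{3\rho}&\text{otherwise.}
\end{cases}
\]
This is well defined, because the pairs in $N\cap N'$ are edges of $O$.

For a pair outside $N$ we have $x^T_{ij}\leq 2^{-4\rho}$ and $|w^\theta_{ij}-f_{ij}|\leq 2\cdot 2^{3\rho}$.
The same holds for $N'$, $T'$ and $g^\theta$.
Since $n^22^{-\rho}\leq 1/8$, we get
\begin{equation}
\label{eq: tails}
|w^\theta(T)-f(T)|\leq\frac18\qquad\text{and}\qquad|w^\theta(T')-g^\theta(T')|\leq\frac18.
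\end{equation}
So the continuous function $\theta\mapsto w^\theta(T')-w^\theta(T)$ is within $1/4$ of $\theta+g(T')-f(T)$.
As $g(T')-f(T)=O(n^4)$, it has a zero in $[-n^5,n^5]$.
Fix such a $\theta$ and put $w=w^\theta$, so that $w(T)=w(T')$.
It remains to show that $w(U)>w(T)$ for every $U\notin\{T,T'\}$.

\smallskip
{\bf Case I, some pair with $d_U(i,j)\leq 2\rho$ is not in $N\cup N'$:}
This pair contributes at least $2^{3\rho}\cdot 2^{1-2\rho}$ to $w(U)$, and all coefficients of $w$ are at least $-K$.
Hence $w(U)\geq 2^{\rho+1}-nK/2$.
By \eqref{eq: tails} we have $w(T)=O(n^4)$, so $w(U)>w(T)$.

\smallskip
{\bf Case II, every pair with $d_U(i,j)\leq 2\rho$ is in $N\cup N'$:}
For an internal vertex $v$ of $U$, let $W_v$ be the set of leaves within distance $\rho$ of $v$ in $U$.
Every pair in $W_v$ belongs to $N\cup N'$.
Call $v$ a \emph{$T$-vertex} if $d_T\leq 12\rho$ on all pairs in $W_v$, and define \emph{$T'$-vertices} in the same way.

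Every internal vertex is of one of these two types.
Indeed, suppose that $i,j\in W_v$ satisfy $d_T(i,j)>12\rho$.
Then $d_{T'}(i,j)\leq 4\rho$.
Every other $k\in W_v$ is at distance more than $4\rho$ in $T$ from $i$ or from $j$, and so it is within distance $4\rho$ of that leaf in $T'$.
By the triangle inequality, $v$ is a $T'$-vertex.

Now suppose that a $T$-vertex $v$ and a $T'$-vertex $v'$ are equal or joined by an edge of $U$.
The set $W_v\cap W_{v'}$ contains all leaves within distance $\rho-1$ of $v$, so it has at least five elements by Lemma~\ref{lem: five}.
It is also a clique of $O$, which contradicts transversality.
The internal vertices of $U$ induce a connected subgraph, so they are all $T$-vertices or all $T'$-vertices.

Assume that they are all $T$-vertices, and let $d_U(i,j)\leq 2\rho$.
Then $i,j\in W_v$ for a middle vertex $v$ of the path from $i$ to $j$, so $d_T(i,j)\leq 12\rho$.
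If $\{i,j\}\in N$, then $w_{ij}=f_{ij}$.
Otherwise $\{i,j\}\in N'$, so it is an edge of $O$, and again $w_{ij}=g^\theta_{ij}=f_{ij}$.
For all remaining pairs we have $x^U_{ij}\leq 2^{-2\rho}$ and $w_{ij}-f_{ij}\geq-2K$.
Since $f$ selects $T$, and by \eqref{eq: tails},
\[
w(U)\geq f(U)-n^2K2^{-2\rho}\geq f(T)+\frac12-\frac18\geq w(T)+\frac14.
\]
If the internal vertices are all $T'$-vertices, the same argument with $g^\theta$ in place of $f$ gives $w(U)\geq w(T')+1/4$.

Thus $w$ is minimized exactly at $T$ and $T'$, and the two trees are adjacent.
\hfill\qed

\end{document}
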